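\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\st}{\mathsf t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Invariant mixed forms]{Invariant mixed forms and covariants\\ for modular reflection groups}
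\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson and Shepler described the differential derivations invariant under a reflection group whose transvection root spaces are maximal, assuming that the invariant derivations form a free module. We treat all mixed forms $S\ot\wedge V^*\ot\wedge V$, over any field, and we determine when that assumption holds. We give a Saito criterion in every bidegree for every finite linear group. Among the groups with maximal transvection root spaces, we find exactly those whose invariant mixed forms are free, and we give a basis. For reflection groups of this kind, freeness always holds in dimension at most $3$ and can fail in each higher dimension. The method also expresses the graded multiplicity of every simple module for $\SL_n(\FF_q)$ or $\GL_n(\FF_q)$ in the socle of the polynomial ring in terms of its formal character.
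\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Solomon \cite{Solomon}, the differential forms invariant under a complex reflection group make up an exterior algebra over the invariant polynomials. Reiner and Shepler \cite{RS} studied forms with coefficients in the reflection representation, and Reiner, Shepler, and Sommers \cite{RSS} allowed coefficients in its exterior powers. In positive characteristic, transvections destroy Solomon's description \cite{Hartmann}. Hartmann and Shepler \cite{HaS} restored it, with a twisted product, for groups whose transvection root spaces are maximal.

Let $G\subset\GL(V)$ be a finite group acting on $V=\FF^n$, and let $S=S(V^*)$. We study the $S^G$-modules of invariant \emph{mixed forms}
\[
\Omega^{k,l}=(S\ot\wedge^kV^*\ot\wedge^lV)^G,\qquad \Omega=\bigoplus_{0\le k,l\le n}\Omega^{k,l}.
\]
The closest earlier work is that of Hanson and Shepler \cite{HS}, on the case $l=1$. They prove a Saito criterion for $\Omega^{k,1}$. For reflection groups with maximal transvection root spaces they give a basis of $\Omega^{k,1}$, provided $(S\ot V)^G$ is free. They verify this hypothesis in several cases, including prime fields and the groups between $\SL_n(\FF_q)$ and $\GL_n(\FF_q)$. Elmer \cite{Elmer} recently applied their results to $\Omega^{k,0}$ for $\SL_2(\FF_q)$ acting on trace-free matrices.

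We extend both theorems of \cite{HS} to all $k$ and $l$, and we replace the hypotheses of the second by a necessary and sufficient condition. Let $\A$ be the set of reflecting hyperplanes $H=\ker\ell_H$ of $G$.

\begin{theorem}\label{Saito}
Let $G\subset\GL(V)$ be any finite group. Put $Y=(1+\sx)(1+\sy)$. For $H\in\A$ put $d=b_H+1$, and let $\mu_H(k,l)$ be the coefficient of $\sx^k\sy^l$ in
\[
(\sy-\sx)Y^{n-1}+e_HY^n-Y^{n-d}\Big(e_H\!\!\sum_{0\le i\le j\le d}\!\!\tbinom{d}{j-i}\sx^i\sy^j+[e_H=1]\,\sy^d+\ep_H\,\sx\sy^{d-1}\Big).
\]
For a set $\B$ of $\binom nk\binom nl$ homogeneous elements of $\Omega^{k,l}$, the following are equivalent:
\begin{enumerate}
\item[a)] $\B$ is an $S^G$-basis of $\Omega^{k,l}$.
\item[b)] The coefficient matrix of $\B$ has determinant $\prod_{H\in\A}\ell_H^{\,\mu_H(k,l)}$ up to a nonzero scalar.
\item[c)] $\B$ is independent over $S$, and its polynomial degrees add to $\sum_{H\in\A}\mu_H(k,l)$.
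\end{enumerate}
\end{theorem}

\noindent
Here $e_H$ is the largest order of a diagonalizable reflection about $H$ (or $1$), and $b_H$ is the dimension of the transvection root space. The bracket $[e_H=1]$ is $1$ if $e_H=1$ and $0$ otherwise. The integer $\ep_H$ counts the quadratic basic invariants of the group of transvections about $H$; it vanishes outside characteristic $2$. The case $l=1$ is \cite[Theorem 1.1]{HS}.

Now suppose $G$ is a reflection group with $b_H=n-1$ for all $H$. Let $U=\bigcap_{H\in\A}H$, let $m=\operatorname{codim}U$, and let $N\subset G$ be the kernel of the action on $V/U$. Write $[V,N]=\sum_{g\in N}(g-1)V$. When $m\ge2$ and $N\ne1$, we will see that $|\A|=1+q+\dots+q^{m-1}$ for a power $q$ of the characteristic. We call $G$ \emph{balanced} if
\[
m=1,\quad\text{or}\quad N=1,\quad\text{or}\quad |N|=q^{\,m\dim[V,N]}.
\]

\begin{theorem}\label{Main}
Let $G\subset\GL(V)$ be a finite group, over any field, with $\A\neq\varnothing$ and all transvection root spaces maximal. The following are equivalent:
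\begin{enumerate}
\item[a)] $\Omega$ is a free $S^G$-module.
\item[b)] $G$ is a reflection group and $(S\ot V)^G$ is a free $S^G$-module.
\item[c)] $G$ is a balanced reflection group.
\end{enumerate}
Assume these hold, and let $\theta_1,\dots,\theta_n$ be basic derivations with dual $1$-forms $\om_1,\dots,\om_n$. For each $L\subset[n]$ of size $l-k$, choose a set $I_L\subset[n]\setminus L$ of size $k$. Then $\Omega^{k,l}$ has basis
\[
\B_{k,l}=\big\{\gamma_k\theta_L:|L|=l-k\big\}\cup\big\{\om_I^\curlywedge\theta_J:|I|=k,\ |J|=l,\ (I,J)\ne(I_L,I_L\cup L)\text{ for all }L\big\},
\]
with two exceptions:
\begin{enumerate}
\item[(i)] If $e_H=1$, then $\Omega^{0,n}$ has the constant volume element as its basis.
\item[(ii)] If $\ep_H>0$, then $\ep_H$ elements of $\B_{1,n-1}$ are replaced as in Proposition~\ref{Exceptional}.
\end{enumerate}
\end{theorem}

\noindent
Here $\theta_J$ is a wedge product, $\om_I^\curlywedge$ is the twisted wedge product of \cite{HaS}, and $\gamma_k=\sum_{|I|=k}1\ot x_I\ot v_I$ is the $k$th divided power of $d\theta_E=\gamma_1$. For $l=1$ one recovers \cite[Theorem 1.2]{HS}. A reflection group as above is balanced if it is irreducible or if $n\le3$. Unbalanced ones exist for every $n\ge4$ in every positive characteristic (Example~\ref{Unbalanced}). For those we prove that $\Omega$ is not free, but we do not find generators.

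\begin{example}
Let $G=\GL_3(\FF_q)$ with $q>2$, so that $\theta_j=\sum_ix_i^{q^{j-1}}\ot v_i$. A basis of $\Omega^{1,2}$ is
\[
\gamma_1\theta_1,\ \ \gamma_1\theta_2,\ \ \gamma_1\theta_3,\ \
\om_1\theta_1\theta_2,\ \ \om_2\theta_2\theta_3,\ \ \om_3\theta_1\theta_3,\ \
\om_1\theta_2\theta_3,\ \ \om_2\theta_1\theta_3,\ \ \om_3\theta_1\theta_2 .
\]
A basis of $\Omega^{2,2}$ consists of $\gamma_2$ and the products $\om_I^\curlywedge\theta_J$ with $|I|=|J|=2$, with any one product having $I=J$ left out.
\end{example}

Both theorems come from a description of $(S\ot M)^G$ for a large class of rational $\GL(V)$-modules $M$ (Theorem~\ref{Covariants}). That class includes the restricted simple modules.

\begin{theorem}\label{Socle}
Let $\SL_n(\FF_q)\subset G\subset\GL_n(\FF_q)$ with $n\geq2$. Put $e=|G:\SL_n(\FF_q)|$ and $h=e(q^n-1)/(q-1)$. Let $L(\lambda)$ be the simple rational $\GL_n$-module of highest weight $\lambda$, where $0\le\lambda_i-\lambda_{i+1}<q$ for all $i<n$. Then $(S\ot L(\lambda))^G$ is a free $S^G$-module with Hilbert series
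\[
\frac{\st^{-h\lfloor\lambda_n/e\rfloor}\ \operatorname{ch}L(\lambda)\big(\st,\st^q,\dots,\st^{q^{n-1}}\big)}{(1-\st^h)\prod_{i=1}^{n-1}(1-\st^{q^n-q^i})}.
\]
\end{theorem}

\noindent
This series is the graded multiplicity of $L(\lambda)^*$ in the socle of $S$, and every simple $\FF G$-module arises in this way. Wan and Wang \cite{WW} ask for these multiplicities for $\GL_n(\FF_q)$, and they also put forward a candidate formula. Earlier results include the case of the Steinberg module \cite{KM} and the lowest degree of occurrence over $\FF_p$ \cite{MT}.

\subsection*{Outline}
Section~\ref{background} collects notation and the criteria that we quote. In Section~\ref{covariants} we construct covariants from the matrix of basic derivations, and in Section~\ref{mixed} we specialize to mixed forms. Theorem~\ref{Saito} follows in Section~\ref{saito}. Section~\ref{groups} determines which groups have basic derivations. Section~\ref{char2} treats one remaining bidegree in characteristic $2$ and completes the proof of Theorem~\ref{Main}. These two sections are the only ones that use the classification of groups generated by transvections. Section~\ref{linear} proves Theorem~\ref{Socle}.

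\section{Background and Notation}\label{background}

Let $p=\operatorname{char}\FF$ and $R=S^G$. Freeness, bases, and the integers attached to $G$ are unaffected by extending scalars, so we take $\FF$ to be algebraically closed. We regard $S\ot M$ as the space of polynomial maps $V\to M$, and $(S\ot M)^G$ as the equivariant ones. We write $\doteq$ for equality up to a nonzero scalar and put $Q=\prod_{H\in\A}\ell_H$. The Euler derivation is $\theta_E=\sum_ix_i\ot v_i$, where $x_i$ and $v_i$ are dual bases of $V^*$ and $V$. The algebra $S\ot\wedge V^*\ot\wedge V$ is multiplied factor by factor.

\subsection*{Reflections}
For $H\in\A$, let $G_H$ be the pointwise stabilizer of $H$, and let $K_H$ consist of the identity and the transvections in $G_H$. Thus $e_H=|G_H:K_H|$. We identify the transvection $t_{\ell_H,a}:v\mapsto v+\ell_H(v)a$ with its root vector $a$. Then $K_H$ is an additive subgroup of $H$, and $b_H$ is the dimension of its span. Conjugating by a diagonalizable reflection with eigenvalue $\zeta$ multiplies root vectors by $\zeta^{-1}$. Hence, for $p>0$, the group $K_H$ is a vector space over $\FF_p(\zeta)$, where $\zeta$ has order $e_H$.

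\subsection*{Three criteria}
We use the following known results.
\begin{enumerate}
\item[(C1)] (Broer and Chuai \cite[Proposition 6, Theorem 3]{BC}.) For an $\FF G$-module $M$, each $(S\ot M)^{G_H}$ is free over $S^{G_H}$. Let $s_H$ be the sum of the degrees in a homogeneous basis. Then $\dim M$ homogeneous elements of $(S\ot M)^G$ form an $R$-basis if and only if their determinant is $\doteq\prod_H\ell_H^{s_H}$. This happens if and only if the determinant is nonzero of degree $\sum_Hs_H$.
\item[(C2)] (\cite[Theorem 3.2]{HS}.) In particular, homogeneous $\theta_1,\dots,\theta_n\in(S\ot V)^G$ form a basis if and only if their determinant is $\doteq Q$. They are then called \emph{basic derivations}.
\item[(C3)] (\cite[Theorem 3.7.5]{DK}.) A homogeneous system of parameters in $S^G$ whose degrees multiply to $|G|$ generates $S^G$.
\end{enumerate}

\subsection*{One hyperplane}
Fix $H\in\A$, and choose the basis so that $\ell_H=x_n$. The polynomiality in the next lemma is known, see \cite{Jacobians}. We repeat the usual induction because we need the restrictions to $H$.

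\begin{lemma}\label{OneH}
Let $p>0$. Then $S^{K_H}=\FF[f_1,\dots,f_{n-1},x_n]$, where $d_i=\deg f_i$ is a power of $p$ and $f_i$ is a combination of monomials $x_j^{p^r}x_n^{d_i-p^r}$ with $j<n$. There is a basis $y_1,\dots,y_{n-1}$ of $H^*$ with $f_i|_H=y_i^{d_i}$. If $\FF_qa\subset K_H$ and $d_i<q$, then $y_i(a)=0$.
\end{lemma}

\begin{proof}
Start from the trivial group with $f_i=x_i$. Suppose the $f_i$ are constructed for a subgroup $K$, and take $t\in K_H\setminus K$. Then $tf_i-f_i=c_ix_n^{d_i}$ for scalars $c_i$ that are not all zero. Choose $i$ with $c_i\ne0$ and $d_i$ minimal. For $j\ne i$ with $c_j\neq0$, replace $f_j$ by $f_j-(c_j/c_i)x_n^{d_j-d_i}f_i$. Then replace $f_i$ by $f_i^p-(c_ix_n^{d_i})^{p-1}f_i$. The new polynomials have the stated shape, are fixed by $\langle K,t\rangle$, and restrict to powers of a basis of $H^*$. Together with $x_n$ they generate the invariants of $\langle K,t\rangle$ by (C3).

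For the last claim, $f_i(v_n+ca)-f_i(v_n)$ is a polynomial in $c$ of degree less than $q$ that vanishes on $\FF_q$. Its coefficient of $c^{d_i}$ is $y_i(a)^{d_i}$.
\end{proof}

We put $\ep_H=\#\{i:d_i=2\}$ and $\kappa=\FF(y_1^{d_1},\dots,y_{n-1}^{d_{n-1}})\subset\FF(H)$. Every invariant restricts on $H$ to an element of $\kappa$. If $p=0$, put $\ep_H=0$.

\subsection*{Maximal transvection root spaces}
Suppose $\A\ne\varnothing$ and $b_H=n-1$ for all $H$. Then $G$ is transitive on $\A$ by \cite[Corollary 4.2]{HS}, so we write $e=e_H$ and $\ep=\ep_H$. Put $\Delta=Q^e$. A diagonalizable reflection of order $e$ shows that the order of vanishing of an invariant along $H$ is a multiple of $e$. So an invariant that vanishes on one $H$ is divisible by $\Delta$.

We say $G$ has \emph{level} $q$ if $K_H$ contains the $\FF_q$-span of a basis of $H$. By Lemma~\ref{OneH}, all $d_i\ge q$ in this case, and so
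\begin{equation}\label{kappa}
\kappa\subset\FF(x_1^q,\dots,x_{n-1}^q).
\end{equation}
The group $G$ always has level $p$. If $p=2$ and $e>1$, it has a level $q\ge4$, and so $\ep=0$. When $n=1$ we allow $p=0$ and put $\kappa=\FF$; the level plays no role there.

\section{Covariants from Basic Derivations}\label{covariants}

In Sections~\ref{covariants} and \ref{mixed}, $G$ is a nontrivial reflection group of level $q$ with maximal transvection root spaces and basic derivations $\theta_1,\dots,\theta_n$. We fix $H=\ker x_n$ in $\A$.

\subsection*{The matrix of basic derivations}
Let $A$ be the matrix with columns $\theta_1,\dots,\theta_n$, and scale $Q$ so that $\det A=Q$. For $g\in G$ we have $A(gv)=gA(v)$, so $Q(gv)=\det(g)Q(v)$. Hence $\Delta\in R$. The \emph{dual $1$-forms} $\om_i$ of \cite{HS} are, up to scalars, the rows of $\Delta A^{-1}$, and we normalize them so. For $I\ne\varnothing$ we put $\om_I^\curlywedge=\om_I/\Delta^{|I|-1}$, where $\om_I$ is the wedge product.

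Let $M$ be a finite-dimensional rational $\GL(V)$-module. The matrix $A$ lies in $\GL_n(S[1/Q])$, so it acts on $S[1/Q]\ot M$. The map $A\phi$ is equivariant exactly when the coordinates of $\phi$ are invariant. Thus
\begin{equation}\label{generic}
(S[1/Q]\ot M)^G=A\,\big(R[1/\Delta]\ot M\big),
\end{equation}
and we must decide when $A\phi$ is polynomial. For $\xi=(\xi_1,\dots,\xi_{n-1})^t$ put
\[
\tau(c)=\begin{pmatrix}I&0\\0&c\end{pmatrix},\qquad \rho(\xi)=\begin{pmatrix}I&\xi\\0&1\end{pmatrix},\qquad x'=(x_1,\dots,x_{n-1})^t.
\]
The columns of $\tau(x_n)\rho(x')$ are the $G_H$-invariant derivations $v_1,\dots,v_{n-1},\theta_E$. For $v\in H$, the vector $\theta_i(v)$ is fixed by $G_H$ and so lies in $H$. Therefore $x_n$ divides the last row of $A$, and
\begin{equation}\label{factor}
A=\tau(x_n)\,\rho(x')\,B,\qquad B\in M_n(S^{G_H}),\qquad B|_H\in\GL_n(\kappa),
\end{equation}
where the last claim holds because $\det B=Q/x_n$.

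\subsection*{A filtration}
Let $M^i$ be the subspace on which $\tau(c)$ acts by $c^i$, and let $M^{\ge j}=\bigoplus_{i\ge j}M^i$. Define
\[
M_j=\{\phi\in M:\ g\mapsto\det(g)^{-j}g\phi\text{ is polynomial in the entries of }g\}.
\]
The $M_j$ are $\GL(V)$-submodules, and they decrease from $M$ to $0$ as $j$ runs through $\mathbb Z$.

\begin{lemma}\label{Filtration}
$M_j=\{\phi\in M:\rho(\xi)\phi\in\FF[\xi]\ot M^{\ge j}\}$.
\end{lemma}

\begin{proof}
The map $\det(g)^{-j}g\phi$ is polynomial exactly when it has no pole along the irreducible hypersurface $\det=0$. We test this on the open set where the upper left $(n-1)\times(n-1)$ block $C$ of $g$ is invertible. There
\[
g=\begin{pmatrix}C&0\\ r&1\end{pmatrix}\tau(c)\rho(\xi),\qquad \det g=c\det C,
\]
and $(C,r,c,\xi)$ are coordinates. So the condition is that $c^{-j}\tau(c)\rho(\xi)\phi$ be polynomial in $c$.
\end{proof}

We compare $M_j$ with the possibly larger subspace
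\[
M_j(q)=\{\phi\in M:\rho(\xi)\phi\in\FF[\xi]\ot M^{\ge j}\ \text{ modulo }(\xi_1^q,\dots,\xi_{n-1}^q)\}.
\]
We call $M$ \emph{$q$-tame} if $M_j(q)=M_j$ for all $j$. When $n=1$, every $M$ is tame.

\begin{lemma}\label{Key}
Let $M'$ be a $\GL(V)$-submodule of $M$ containing $M_j(q)$. If $\phi\in R\ot M$ and $A\phi$ has order at least $j$ along $H$, then $\phi\in R\ot M'+\Delta R\ot M$.
\end{lemma}

\begin{proof}
Put $\chi=(B\phi)|_H\in\kappa\ot M$ and $\psi=\rho(x')\chi$. By \eqref{factor}, the hypothesis forces $\psi\in\FF(H)\ot M^{\ge j}$. Apply the ring homomorphism
\[
\FF(H)\longrightarrow\FF(H)[\xi]/(\xi_1^q,\dots,\xi_{n-1}^q),\qquad x_i\mapsto x_i+\xi_i .
\]
It fixes $\kappa$ by \eqref{kappa}, so it sends $\psi$ to $\rho(x'+\xi)\chi=\rho(\xi)\psi$. Hence $\psi\in\FF(H)\ot M_j(q)\subset\FF(H)\ot M'$. Since $M'$ is a submodule, $\phi|_H=(B|_H)^{-1}\rho(x')^{-1}\psi$ also lies in $\FF(H)\ot M'$. So the coordinates of $\phi$ in $M/M'$ are invariants that vanish on $H$, and $\Delta$ divides them.
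\end{proof}

\begin{theorem}\label{Covariants}
Let $M$ be $q$-tame, and let $\mathcal C$ be a basis of $M$ that contains a basis of each $M_j$. For $\phi\in\mathcal C$, let $j(\phi)$ be the largest $j$ with $\phi\in M_j$. Then $(S\ot M)^G$ is a free $R$-module with basis
\[
\big\{\Delta^{-\lfloor j(\phi)/e\rfloor}A\phi:\ \phi\in\mathcal C\big\}.
\]
\end{theorem}

\begin{proof}
The elements $\Delta^{-\lfloor j(\phi)/e\rfloor}\phi$ are an $R$-basis of $\Gamma=\sum_j\Delta^{-j}R\ot M_{ej}$. By the definition of $M_{ej}$, the elements of $A\Gamma$ are polynomial, and they are invariant by \eqref{generic}.

Conversely, write a covariant as $A\phi$ with $\phi\in\Delta^{-j}R\ot M$ for some $j\in\mathbb Z$. Then $A(\Delta^j\phi)$ has order at least $ej$ along $H$. Lemma~\ref{Key} with $M'=M_{ej}$ gives $\phi\in\Gamma+\Delta^{-(j-1)}R\ot M$. So we may lower $j$ by subtracting an element of $\Gamma$. After finitely many steps $M_{ej}=M$, and hence $\phi\in\Gamma$.
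\end{proof}

If $\phi$ has weight $(\lambda_1,\dots,\lambda_n)$ for the diagonal torus, then $A\phi$ is homogeneous of degree $\sum_i\lambda_i\deg\theta_i$.

\begin{remark}
The coefficient of a monomial of degree $r$ in $\rho(\xi)$ maps $M^i$ to $M^{i-r}$. So $M$ is $q$-tame whenever the $i$ with $M^i\ne0$ lie in a range of $q$ consecutive integers. This covers every tensor product of fewer than $q$ exterior powers of $V$ and $V^*$.
\end{remark}

\section{Structure Theorem for Invariant Mixed Forms}\label{mixed}

Let $M=\wedge^kV^*\ot\wedge^lV$. Since $\wedge^lV\cong\det\ot\wedge^{n-l}V^*$, we may regard $M$, up to a twist by $\det$, as the space of multilinear forms $\phi(a_1,\dots,a_k;b_1,\dots,b_{n-l})$ on $V$ that are alternating in the $a$'s and in the $b$'s.

\begin{lemma}\label{MixedFiltration}
We have $M_{-1}=M$ and $M_2=0$. The elements $\gamma_kv_L$ with $|L|=l-k$ are a basis of $M_0$. Also $M_1=0$ unless $(k,l)=(0,n)$, in which case $M_1=M$. Finally, $M_j(q)=M_j$ for all $j$, except when
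\[
q=2,\quad n\ge2,\quad (k,l)=(1,n-1),\quad j=0.
\]
In that case $M_0(2)$ is contained in the submodule of symmetric bilinear forms.
\end{lemma}

\begin{proof}
As $M=M^{-1}\oplus M^0\oplus M^1$, only $j=0$ and $j=1$ need discussion. Put $v=\rho(\xi)^{-1}v_n=v_n-\sum_i\xi_iv_i$.

The form $\rho(\xi)\phi$ lies in $M^{\ge1}$ exactly when $\phi$ vanishes as soon as one argument equals $v$. This condition has degree at most $1$ in $\xi$, so it is unchanged modulo the $\xi_i^q$. It forces $\phi=0$ unless $\phi$ has no arguments, that is, unless $(k,l)=(0,n)$.

If $k=0$ or $l=n$, then $M=M^{\geq0}=M_0$. Otherwise, $\rho(\xi)\phi$ lies in $M^{\ge0}$ exactly when
\begin{equation}\label{quadratic}
\phi(v,a_2,\dots,a_k;v,b_2,\dots,b_{n-l})=0\quad\text{for all }a_i,b_i.
\end{equation}
So in all cases $M_0$ consists of the forms alternating in all $k+n-l$ arguments, and $\dim M_0=\binom n{l-k}$. The element $\gamma_k$ corresponds to the identity map of $\wedge^kV$ and is fixed by $\GL(V)$. Hence $\gamma_kv_L\in M_0$. These elements are nonzero and have distinct weights, so they form a basis.

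Condition \eqref{quadratic} has degree at most $2$ in $\xi$, so $M_0(q)=M_0$ if $q>2$. For $q=2$, the coefficients of $\xi_i$ and of $\xi_i\xi_j$ with $i\neq j$ still vanish. They say that $\phi$ is symmetric in $a_1$ and $b_1$. Then $\phi$ is symmetric in all its arguments, as $p=2$. If $k\ge2$ or $n-l\ge2$, then $\phi$ is also alternating in some pair of arguments, and hence in every pair.
\end{proof}

\begin{theorem}\label{Structure}
Exclude the case where $p=2$, $e=1$, $n\geq2$, and $(k,l)=(1,n-1)$. Then $\Omega^{k,l}$ is free with basis $\B_{k,l}$, except that $\Omega^{0,n}$ has basis $\theta_{[n]}/Q$ when $e=1$.
\end{theorem}

\begin{proof}
If $p=2$ and $e>1$ we may take $q\ge4$. So $M$ is tame by Lemma~\ref{MixedFiltration}. We have $\gamma_kv_L=\sum_{I\cap L=\varnothing}\pm\, x_I\ot v_{I\cup L}$, and these sums involve disjoint sets of basis vectors for different $L$. Exchanging $x_{I_L}\ot v_{I_L\cup L}$ for $\gamma_kv_L$, for every $L$, therefore gives a basis $\mathcal C$ as in Theorem~\ref{Covariants}. Since $Av_i=\theta_i$ and $Ax_i=\om_i/\Delta$,
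\[
A(\gamma_kv_L)=\gamma_k\theta_L,\qquad \Delta\,A(x_I\ot v_J)=\om_I^\curlywedge\theta_J\quad(I\neq\varnothing).
\]
The first elements have $j(\phi)=0$, except that $j(v_{[n]})=1$ for $(k,l)=(0,n)$. The remaining elements of $\mathcal C$ have $j(\phi)=-1$.
\end{proof}

\begin{cor}
Let $h=e|\A|$. Let $\mathsf e_r^{\pm}$ be the $r$th elementary symmetric function of the monomials $\st^{\pm\deg\theta_i}$, with $\mathsf e_r^\pm=0$ for $r<0$. Whenever $\B_{k,l}$ is a basis,
\[
\Hilb(\Omega^{k,l},\st)=\Hilb(R,\st)\,\big(\st^h\,\mathsf e_k^-\,\mathsf e_l^++(1-\st^h)\,\mathsf e_{l-k}^+\big).
\]
\end{cor}

\subsection*{The exceptional bidegree}
Now let $p=2$, $e=1$, and $n\ge2$. By \eqref{factor}, the matrix $A|_H$ has rank $n-1$. Choose homogeneous $w_1,\dots,w_n\in\FF(H)$, not all zero, with $\sum_iw_i\,\theta_i|_H=0$. Put
\[
\bar R=R|_H\cong R/QR,\qquad \E=\bar Rw_1^2+\dots+\bar Rw_n^2\subset\FF(H).
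\]
Squaring is additive. So, up to isomorphism, $\E$ depends neither on the scaling of $w$ nor on the choice of basic derivations. Consider the condition
\begin{equation}\label{star}
\E\text{ is generated over }\bar R\text{ by at most }n-\ep\text{ elements.}
\end{equation}
We show in Proposition~\ref{Always} that it always holds. Given \eqref{star}, the graded Nakayama lemma provides a set $Z\subset[n]$ of size $\ep$ and homogeneous $c_{ij}\in R$ such that
\[
w_i^2=\sum_{j\notin Z}c_{ij}w_j^2\ \text{ on }H\qquad(i\in Z).
\]

\begin{proposition}\label{Exceptional}
Assume \eqref{star}, and put $\eta_i=\om_i\theta_{[n]\setminus\{i\}}\in\B_{1,n-1}$. A basis of $\Omega^{1,n-1}$ is obtained from $\B_{1,n-1}$ by replacing $\eta_i$, for each $i\in Z$, with
\[
\frac1Q\Big(\eta_i+\sum_{j\notin Z}c_{ij}\eta_j\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{factor}, we may scale $w$ so that $B|_H\,w=(x_1,\dots,x_{n-1},1)^t$. The $\kappa$-span of the $w_i^2$ is then that of $1,y_1^2,\dots,y_{n-1}^2$, which has dimension $n-\ep$. So the $w_j^2$ with $j\notin Z$ are independent over $\kappa$, and hence over $\bar R$.

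Identify $x_i\ot v_{[n]\setminus\{j\}}$ with the bilinear form $x_i\ot x_j$, and write a covariant as $A\phi$. Since $M_j(2)=0$ for $j\ge1$, repeated use of Lemma~\ref{Key} gives $\phi=(\phi_{ij})\in R\ot M$. By the same lemma with $j=0$, the matrix $\phi$ is symmetric modulo $Q$.

Conversely, let $\phi\in R\ot M$ be symmetric modulo $Q$. By transitivity on $\A$, the map $A\phi$ is polynomial if and only if it has no pole along $H$. By \eqref{factor}, this means that $(\rho(x')B\phi)|_H$ vanishes at $(v_n,v_n)$. Equivalently, $\phi(w,w)=\sum_i\phi_{ii}w_i^2$ vanishes on $H$.

The $R$-module of all such $\phi$ has the following basis. For each pair $\{i,j\}$ with $i\neq j$, take $x_i\ot x_j+x_j\ot x_i$ together with either $Q\,x_i\ot x_j$ or $Q\,x_j\ot x_i$. For $j\notin Z$, take $Q\,x_j\ot x_j$. For $i\in Z$, take $x_i\ot x_i+\sum_{j\notin Z} c_{ij}\,x_j\ot x_j$. Applying $A$ gives the claim.
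\end{proof}

\begin{remark}\label{OneHstar}
If $G=G_H$, choose coordinates with $x_i|_H=y_i$, and use the basic derivations $v_1,\dots,v_{n-1},\theta_E$. Then $w=(y_1,\dots,y_{n-1},1)$, and $\ep$ of the $y_i^2$ lie in $\bar R$. So \eqref{star} holds.
\end{remark}

\section{Saito Criterion in Every Bidegree}\label{saito}

\begin{proof}[Proof of Theorem~\ref{Saito}]
By (C1), it suffices to show that the degrees in a homogeneous basis of $\Omega^{k,l}$ add to $\mu_H(k,l)$ when $G=G_H$.

Suppose first that $d=n$, so that the root space is maximal. The basic derivations $v_1,\dots,v_{n-1},\theta_E$ have degrees $0,\dots,0,1$, and $\deg\Delta=e$. For $\phi$ running through a weight basis of $\wedge^kV^*\ot\wedge^lV$, the degrees of the $A\phi$ add to
\[
\tbinom dk\tbinom{d-1}{l-1}-\tbinom{d-1}{k-1}\tbinom dl .
\]
In $\B_{k,l}$, all but $\binom d{l-k}$ of these elements are multiplied by $\Delta$. By Theorem~\ref{Structure}, Proposition~\ref{Exceptional}, and Remark~\ref{OneHstar}, there are just two corrections to the total. It drops by $1$ in bidegree $(0,d)$ if $e=1$, and it drops by $\ep$ in bidegree $(1,d-1)$. So the degree sums have generating function
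\[
(\sy-\sx)Y^{d-1}+eY^d-e\sum_{0\le i\le j\le d}\tbinom d{j-i}\sx^i\sy^j-[e=1]\,\sy^d-\ep\,\sx\sy^{d-1}.
\]

In general, let $V_1$ be spanned by $K_H$ and a vector outside $H$, chosen to be an eigenvector of a reflection of order $e$ if $e>1$. Let $V_0$ be a complement in $H$ to the span of $K_H$. Then $V=V_1\oplus V_0$, and $G_H$ acts trivially on $V_0$. It acts on the $d$-dimensional space $V_1$ with maximal root space and the same $e$ and $\ep$. The invariant mixed forms on $V$ are those on $V_1$ tensored with $S(V_0^*)\ot\wedge V_0^*\ot\wedge V_0$. This multiplies the generating function by $Y^{n-d}$.
\end{proof}

\section{Existence of Basic Derivations}\label{groups}

Let $G$ be a nontrivial reflection group with maximal transvection root spaces. If $m=1$, then $G=G_H$, and $v_1,\dots,v_{n-1},\theta_E$ are basic derivations. So assume $m\ge2$. Let $T$ be the subgroup generated by the transvections of $G$. Bars denote images in, or actions on, $\bar V=V/U$. The group $G$ fixes $U$ pointwise, and we identify $N$ with an additive subgroup of $\Hom(\bar V,U)$.

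\subsection*{The quotient}
We quote the classification of finite irreducible subgroups of $\SL_m(\FF)$ generated by transvections; see \cite[Theorem II]{Kantor} and the complete statement and history in \cite[Theorem 1.4]{Eberhard}. Up to conjugacy, such a group is one of
\begin{enumerate}
\item $\SL_m(\FF_q)$,
\item a dihedral group of order $2h$ with $h\ge5$ odd, where $m=p=2$,
\item $\SL_2(\FF_5)\subset\SL_2(\FF_9)$,
\item $3.A_6\subset\SL_3(\FF_4)$, the stabilizer of a hyperoval,
\end{enumerate}
or else $m\ge3$ and the group is monomial or preserves a nondegenerate alternating or hermitian form over a finite field.

\begin{lemma}
The group $\bar T$ is of one of the types \textup{(1)--(4)}.
\end{lemma}

\begin{proof}
A nonzero $\bar T$-stable subspace is not contained in some $\bar H$ with $H\in\A$. It then contains all root vectors of $\bar K_H$, hence contains $\bar H$, and so equals $\bar V$. Thus $\bar T$ is irreducible. In a monomial group, or a group preserving a form as above, the hyperplane of a transvection determines its root line. For $m\ge3$ this contradicts maximality.
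\end{proof}

From now on, $\FF_q$ is the field generated by the traces of $\bar T$. By the theorems of Burnside and Wedderburn, the $\FF_p$-span of $\bar T$ is $M_m(\FF_q)$ in suitable coordinates $x_1,\dots,x_m$ on $\bar V$. Let $W$ be the $\FF_q$-span of these coordinates. We call forms in $W$, and their kernels, \emph{rational}.

In each type, the hyperplanes of the transvections of $\bar T$ form a single orbit, so their preimages make up $\A$. They are all the rational hyperplanes in types (1) and (3). They are $h$ rational lines in type (2), and the $15$ secants of the hyperoval in type (4). We call $G$ \emph{full} if every rational hyperplane belongs to $\A$.

\begin{lemma}\label{Kernel}
Every finite subgroup of $\Hom(\bar V,U)=W\ot_{\FF_q}U$ normalized by $T$ equals $W\ot_{\FF_q}\Lambda$ for an $\FF_q$-subspace $\Lambda\subset U$. In particular, $N=W\ot\Lambda$ for some $\Lambda$. If $G$ is not full, then $U=0$ and $G=T$ is of type \textup{(2)} or \textup{(4)}.
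\end{lemma}

\begin{proof}
The subgroup is a module over the $\FF_p$-span of $\bar T$, which is $\operatorname{End}_{\FF_q}(W)$. This gives the first claim. If $\Lambda\ne0$, then $N$ contains a transvection about each rational hyperplane.

So if $G$ is not full, then $N=1$ and the type is (2) or (4). In these types $|K_H|=2^{m-1}$. As $K_H$ spans $H$, we get $n=m$. Moreover $K_H$ is not a vector space over a field larger than $\FF_2$, so $e=1$.
\end{proof}

We have $|N|=|\Lambda|^m$ and $[V,N]=\FF\Lambda$. Hence
\begin{equation}\label{balanced}
G\text{ is balanced}\iff\text{an $\FF_q$-basis of $\Lambda$ is independent over }\FF .
\end{equation}

\subsection*{A normal form}
For $q$ even and $g\in\SL_2(\FF_q)$, define $\sigma_g\in W$ by $\sigma_g^2=(x_1x_2)\circ g+x_1x_2$. Related splitting results appear in \cite[Section 4]{Eberhard}.

\begin{lemma}\label{NormalForm}
Let $G$ be full. Then $\bar G\subset\GL_m(\FF_q)$. For a suitable splitting $V=\bar V\oplus U$, the group $G$ consists of the maps
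\[
(x,u)\mapsto\big(gx,\ u+\sigma_g(x)z+\nu(x)\big),\qquad g\in\bar G,\ \nu\in N.
\]
Here $z\in U$ is fixed. The term involving $z$ is absent (we write $z=0$) unless $\bar G=\SL_2(\FF_q)$ with $q\ge4$ even.
\end{lemma}

\begin{proof}
Let $s\in G$ be a reflection about $H$ with root vector $r$, where $\ell_H\in W$. For $\ell\in W$ independent of $\ell_H$, the form $\ell\circ s=\ell+\ell(r)\ell_H$ is proportional to a rational one. So $\ell(r)\in\FF_q$. Such $\ell$ span $W$, and hence $\bar G\subset\GL_m(\FF_q)$.

Let $V'$ be the preimage of $\FF_q^m$ in $V$, taken modulo $\Lambda$. The group $N$ acts trivially on $V'$, so we have an extension of $\FF_q\bar G$-modules
\[
0\to U/\Lambda\to V'\to\FF_q^m\to0 ,
\]
with class in $H^1(\bar G,W)\ot U/\Lambda$. If it splits, then lifting a basis of a complement to $V$ gives the normal form with $z=0$.

Let $m\ge3$, so that $\bar T=\SL_m(\FF_q)$. All transvections $t_{\ell,a}$ of $\bar T$ are conjugate, so each is the image of a transvection of $G$. It therefore acts on $V'$ by $v\mapsto v+\ell(v)\beta(\ell,a)$, for some $\beta(\ell,a)\in V'$ lying over $a$. Let $\ell,\ell'\in W$ be independent forms vanishing at a rational vector $b\neq0$, and let $c\in\FF_q^\times$. Choose a rational $a$ with $\ell(a)=0$ and $\ell'(a)=c$. Then
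\[
t_{\ell',b}\,t_{\ell,a}\,t_{\ell',b}^{-1}\,t_{\ell,a}^{-1}=t_{\ell,cb},
\]
and computing this commutator on $V'$ gives $\beta(\ell,cb)=c\,\beta(\ell',b)$. As $m\ge3$, it follows that $\beta(b)=\beta(\ell,b)$ is independent of $\ell$ and homogeneous in $b$. It is additive because any two vectors lie in a common hyperplane. Its image is a complement to $U/\Lambda$. This complement equals $[V',\bar T]$ and so is $\bar G$-stable.

Let $m=2$. The extension splits if $\bar G$ has a normal subgroup of order prime to $p$ with no nonzero fixed vector. For $p$ odd, take $\{\pm1\}$. For $\bar T$ dihedral or $\SL_2(\FF_2)$, take the rotations. For $p=2$ and $\bar G\supsetneq\SL_2(\FF_q)$, take the scalars in $\bar G$. There remains $\bar G=\SL_2(\FF_q)$ with $q\ge4$ even, for which $\dim H^1(\bar G,W)=1$ by \cite{Bell}. The cocycle $\sigma$ spans this space. Indeed, if it were the coboundary of $\ell$, then $x_1x_2+\ell^2$ would be a nonzero quadratic invariant of $\SL_2(\FF_q)$, and there is none. So the class of the extension is $\sigma\ot z$ for some $z$.
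\end{proof}

\subsection*{Freeness}
Given coordinates on $V$, write $v^{(q)}$ for the coordinatewise $q$th power. Let $F_j$ be the derivation $v\mapsto v^{(q^j)}$, so that $F_0=\theta_E$.

\begin{theorem}\label{Freeness}
A nontrivial reflection group with maximal transvection root spaces has basic derivations if and only if it is balanced.
\end{theorem}

\begin{proof}
We may assume $m\ge2$.

\emph{Groups that are not full.} These have $N=1$, so they are balanced. A dihedral group has the basic derivations $\theta_E$ and $\frac{\partial Q}{\partial x_2}\ot v_1+\frac{\partial Q}{\partial x_1}\ot v_2$, as noted in \cite[Section 7]{HS}.

Let $G=3.A_6$. Its invariants form a polynomial ring (see also \cite{KemperMalle}), as follows. Let $\ell_1,\dots,\ell_6\in W$ define the six lines missing the hyperoval. Let $f_6$ be their product, and let $f_{12}$ be the fourth elementary symmetric function of $\ell_1^3,\dots,\ell_6^3$. These two polynomials and $Q$ are invariant, since $G$ is perfect. A nontrivial common zero of $f_6$ and $Q$ is a rational point off the hyperoval. Such a point lies on exactly two of the six lines, so $f_{12}$ does not vanish there. As $6\cdot12\cdot15=1080=|G|$, criterion (C3) gives
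\[
R=\FF[f_6,f_{12},Q].
\]
The forms $df_6,df_{12},dQ$ are independent, because the fraction field of $S$ is separable over that of $R$. Their degrees $5,11,14$ add to $30=\sum_H\mu_H(1,0)$, so they form a basis of $\Omega^{1,0}$. By the duality of \cite[Corollary 5.6]{HS}, there are basic derivations of degrees $10,4,1$.

\emph{Full and balanced.} By \eqref{balanced}, we can choose coordinates on $U$ in which $\Lambda\subset\FF_q^{n-m}$. If $z=0$, then $G\subset\GL_n(\FF_q)$. So the derivations
\begin{equation}\label{standard}
\text{a basis of }U,\quad F_0,\ F_1,\ \dots,\ F_{m-1}
\end{equation}
are invariant. Their determinant is the Moore determinant of $x_1,\dots,x_m$, which is $\doteq Q$. If $z\ne0$, then $m=2$, and we replace $F_1$ by
\[
F_1+(x_1x_2)^{q/2}\ot(z+z^{(q)}).
\]
This leaves the determinant unchanged. The new derivation is invariant because $(x_1x_2)^{q/2}\circ g=(x_1x_2)^{q/2}+\sigma_g^q$ and $\sigma_g(x)^q=\sigma_g(x^{(q)})$.

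\emph{Full, with basic derivations.} Basic derivations are tangent to $\A$ and have determinant $Q$. The same is true of the derivations \eqref{standard}, for any coordinates on $U$. By Saito's criterion for arrangements \cite[Theorem 4.19]{OT}, both families are $S$-bases of the module of derivations tangent to $\A$. Comparing coefficients of $F_1$, we find a basic derivation whose $\bar V$-component is
\begin{equation}\label{component}
c\,x^{(q)}+f\,x,\qquad c\in\FF^\times,\ f\in S_{q-1}.
\end{equation}
The maps $x^{(q)}$ and $x$ are equivariant and independent over $S$, so $f\in R$. Subtracting $f\theta_E$ and scaling, we obtain an invariant derivation $(x^{(q)},P(x,u))$, where $P$ is homogeneous of degree $q$.

Fix $\lambda\in\Lambda$. Invariance under $N$ says that
\[
P(x,u+X\lambda)-P(x,u)-X^q\lambda
\]
vanishes at $X=\ell(x)$ for every $\ell\in W$. It has degree at most $q$ in $X$, and $|W|=q^m>q$. So it vanishes identically. Consequently
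\[
P\Big(0,\sum_ic_i\lambda_i\Big)=\sum_ic_i^q\lambda_i\qquad(c_i\in\FF,\ \lambda_i\in\Lambda).
\]
Suppose an $\FF_q$-basis of $\Lambda$ satisfies a nontrivial relation $\sum c_i\lambda_i=0$. Choose one of minimal length, with some coefficient equal to $1$. Then $\sum(c_i^q-c_i)\lambda_i=0$ is a shorter relation, so all $c_i$ lie in $\FF_q$. This is a contradiction, and $G$ is balanced by \eqref{balanced}.
\end{proof}

\begin{cor}
A nontrivial reflection group with maximal transvection root spaces is balanced if it is irreducible or if $n\le3$.
\end{cor}

\begin{proof}
Let $m\geq2$. If $G$ is irreducible, then $U=0$. If $n\le3$, then $\dim U\le1$, so an unbalanced group would have $0\neq\lambda,\,c\lambda\in\Lambda$ with $c\notin\FF_q$. Then $(x_1+cx_2)\ot\lambda\in N$ would be a transvection about a hyperplane that is not rational.
\end{proof}

\begin{example}\label{Unbalanced}
Let $n\ge4$ and $U=\FF^{n-2}$. Consider
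\[
\Lambda=\{(a,a^q,\dots,a^{q^{n-3}}):a\in\FF_{q^{n-1}}\},
\]
a familiar kind of scattered subspace in the sense of \cite{BL}. It spans $U$. Two of its nonzero elements are proportional over $\FF$ only if they are proportional over $\FF_q$. Let $G$ act on $\FF^2\oplus U$ by all maps
\[
(x,u)\mapsto(gx,\ u+x_1\lambda_1+x_2\lambda_2),\qquad g\in\SL_2(\FF_q),\ \lambda_i\in\Lambda .
\]
This group is generated by transvections. A reflection with $g\ne1$ has a rational hyperplane. So does a reflection with $g=1$, since $\lambda_1$ and $\lambda_2$ are then dependent over $\FF$, and hence over $\FF_q$. For each rational $H$, the group $K_H$ spans $H$. Thus all transvection root spaces are maximal. But $\dim_{\FF_q}\Lambda=n-1>\dim U$, so $(S\ot V)^G$ is not free. For $q=2$ and $n=4$ this is a group of order $384$ in $\GL_4(\FF_8)$.
\end{example}

\subsection*{Groups not generated by reflections}

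\begin{proposition}\label{Reflection}
Let $G$ be a finite group with $\A\ne\varnothing$ and maximal transvection root spaces. If $\Omega^{0,1}$ and $\Omega^{n,0}$ are free, then $G$ is a reflection group.
\end{proposition}

\begin{proof}
Let $G_0$ be the subgroup generated by the reflections, and use the notation of this section for $G_0$. By (C2), basic derivations for $G$ are also basic for $G_0$. Those of degree $0$ span $V^{G_0}=U$, so $G$ fixes $U$ pointwise. This settles the case $m=1$, so let $m\ge2$.

We have $Q(gv)=\det(g)Q(v)$ for $g\in G$. Since $\mu_H(n,0)=e-1$, the form $Q^{e-1}\ot x_{[n]}$ is invariant by Theorem~\ref{Saito}. Together these give $\det(g)^e=1$. So each coset of $G_0$ contains an element $g$ with $\det g=1$. Then $\bar g\in\SL(\bar V)$ normalizes $\bar T$, and we claim that $\bar g\in\bar T$.

The groups of types (2)--(4) are their own normalizers in $\SL(\bar V)$. In type (2) this is a computation in the normalizer of a torus. In type (3), $S_5$ does not embed in $\mathrm{PGL}_2(\FF)$ when $p=3$. In type (4), the normalizer preserves the hyperoval, whose stabilizer in $\mathrm{PGL}_3(\FF)$ is $A_6$. In type (1), $\bar g$ permutes the rational hyperplanes, so $\bar g\in c'\,\GL_m(\FF_q)$ for a scalar $c'$. Since $g$ fixes a derivation with $\bar V$-component \eqref{component}, we get $c'^{\,q}=c'$. Hence $\bar g\in\SL_m(\FF_q)$, and the claim follows.

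Modulo $T$, we may now assume that $g$ acts trivially on both $U$ and $\bar V$. By Lemma~\ref{Kernel}, such elements of $G$ form a group $W\ot\Lambda'$. That group is generated by transvections, so $g\in G_0$.
\end{proof}

\begin{remark}
At the end of \cite[Section 6]{HS} it is noted that no nonreflection group with maximal transvection root spaces and $(S\ot V)^G$ free had been found. The proof above shows that, when $\A\neq\varnothing$, there is none satisfying the condition $\det^e=1$ considered there. Without that condition there are examples. Let $G\subset\GL_2(\FF_9)$ be generated by $\SL_2(\FF_5)$ and the scalars $\FF_9^\times$. All ten rational lines are reflecting, and $F_0,F_1$ are basic derivations. But $\SL_2(\FF_5)$ has no element of order $8$, so every reflection of $G$ lies in the subgroup of index $2$ generated by $\SL_2(\FF_5)$ and the fourth roots of unity.
\end{remark}

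\section{Characteristic 2}\label{char2}

\begin{proposition}\label{Always}
Let $G$ be a balanced reflection group with maximal transvection root spaces, with $p=2$, $e=1$, and $n\geq2$. Then \eqref{star} holds.
\end{proposition}

\begin{proof}
By Remark~\ref{OneHstar} we may assume $m\ge2$. We use the basic derivations from the proof of Theorem~\ref{Freeness}. Note that $\ep\le n-1$.

To bound $\ep$ further, write a quadratic generator in Lemma~\ref{OneH} as $y^2+\ell_Hy'$ with $y,y'\in H^*$. The $\ep$ forms $y$ that occur are linearly independent, and invariance means that
\begin{equation}\label{yy}
y(a)^2=y'(a)\qquad(a\in K_H).
\end{equation}
If $q\ge4$, then $y$ and $y'$ vanish on every $\FF_q$-subspace of $K_H$, and in particular on $\Lambda$.

\emph{Type \textup{(1)} with $q=2$.} Let $u_i$ be the coordinates on $U$, and put $\Phi(X)=\prod_{\ell\in W}(X+\ell)$. The coefficients of $\Phi$ and the polynomials $\Phi(u_i)$ are invariant. On $H$ we have $\Phi=\Psi^2$, where $\Psi=\sum_{j<m}\psi_jX^{2^j}$ is the monic polynomial whose roots are the distinct restrictions of the forms in $W$. The derivation $\sum_j\psi_jF_j$ on $H$ has $\bar V$-component $0$ and $U$-coordinates $\Psi(u_i)$. So the entries of $w$ are the $\psi_j$ and the $\Psi(u_i)$. Their squares lie in $\bar R$, and $\psi_{m-1}=1$. Thus $\E=\bar R$.

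\emph{Type \textup{(1)} with $q\ge4$ and $m\ge3$.} Here $z=0$ and $K_H$ is an $\FF_q$-space, so $\ep=0$.

\emph{Type \textup{(1)} with $q\ge4$ and $m=2$.} Take $H=\ker x_2$. Then
\[
K_H=\{r^2v_1+rz+\lambda:r\in\FF_q,\ \lambda\in\Lambda\},
\]
so $U=\FF z+\FF\Lambda$. Equation \eqref{yy} becomes
\[
y(v_1)^2r^4+\big(y(z)^2+y'(v_1)\big)r^2+y'(z)r=0\qquad(r\in\FF_q).
\]
If $z\in\FF\Lambda$, then $y(z)=y'(z)=0$. It follows that $y(v_1)=0$, so $\ep=0$.

Suppose $z\notin\FF\Lambda$. Then $\ep\le2$. If $q\ge8$, then $y(v_1)=0$ and $\ep\le1$. Take $z$ together with a basis of $\Lambda$ as the basis of $U$, and let $u$ be the coordinate dual to $z$. The derivations \eqref{standard} are then basic. Expressing $F_1$ in terms of the others on $H$ shows that $w$ has among its entries
\[
1,\qquad x_1^{q-1},\qquad u^q+x_1^{q-1}u .
\]
The invariant $u^2+x_1x_2$ restricts to $u^2$. So the square of the third entry is an $\bar R$-combination of the squares of the first two, which suffices for $q\ge8$.

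For $q=4$, let $D=\sum_{i=0}^4x_1^{3i}x_2^{12-3i}$ be the Dickson invariant of degree $12$. We have
\[
\big(x_1^6+x_1^3x_2^3+x_2^6+uQ\big)^2=D+Q^2(u^2+x_1x_2),\qquad Q=x_1^4x_2+x_1x_2^4 .
\]
The polynomial being squared is therefore invariant, and it restricts to $x_1^6$. So the squares of all three entries lie in $\bar R$, and $\E$ is generated by $n-2$ elements.

\emph{Type \textup{(2)}.} Here $q\ge4$ and $|K_H:\Lambda|=2$, so $\ep\le1$. Let $x$ be a coordinate on the line $\bar H$. There is a basic derivation of degree $h-1$, and on $H$ its $\bar V$-component is a scalar multiple of that of $x^{h-2}\theta_E$. So two entries of $w$ are $1$ and $cx^{h-2}$, for a scalar $c$. The invariant quadratic form of the dihedral group restricts to a nonzero multiple of $x^2$. Hence $\E$ is generated by $n-1$ elements.

\emph{Type \textup{(4)}.} For $v\in H$, the covector $\om_i(v)$ is fixed by $K_H$ and so is a multiple of $\ell_H$. Since $\sum_i\om_i\theta_i=Q\gamma_1$, we may define $w$ by $\om_i|_H=w_i\ell_H$. The $w_i$ then have degrees $5,11,14$. They are nonzero, because by \eqref{factor} they are independent over $\kappa$, as $1,y_1,y_2$ are. Each of the five rational points of $H$ lies on a second secant, so every $\om_i$ vanishes there. Thus the entry $w_1$ of degree $5$ divides $w_2$ and $w_3$.

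The quotients $w_i/w_1$ are invariant under the setwise stabilizer of $H$. That stabilizer acts on $H$ through a group of order $1080/(15\cdot4)=18$. By Lemma~\ref{OneH}, we have $f_6|_H=g_3^2$ and $f_{12}|_H=g_6^2$ for polynomials $g_3$ and $g_6$. These are invariant under the stabilizer, and they generate its invariants by (C3). Therefore $(w_i/w_1)^2\in\FF[g_3^2,g_6^2]=\bar R$, and $\E=\bar Rw_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
A graded direct summand of a free $R$-module is free, so a) implies b) by Proposition~\ref{Reflection}. Statements b) and c) are equivalent by Theorem~\ref{Freeness}. If they hold, then Theorem~\ref{Structure} and Propositions~\ref{Exceptional} and \ref{Always} give the stated basis in each bidegree. This proves a).
\end{proof}

\section{Special and General Linear Groups}\label{linear}

We finish by applying Theorem~\ref{Covariants} to simple modules.

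\begin{proposition}\label{Simple}
Let $M=L(\lambda)$ with $0\le\lambda_i-\lambda_{i+1}<q$ for all $i<n$. Then $M$ is $q$-tame. Moreover $M_j=M$ for $j\le\lambda_n$, and $M_j=0$ for $j>\lambda_n$.
\end{proposition}

\begin{proof}
We have $M=M^{\ge\lambda_n}$ and $M^{\lambda_n}\ne0$. So it suffices to show that $M_j(q)=0$ for $j>\lambda_n$. Write $q=p^r$. The module $M$ remains simple over the $r$th Frobenius kernel $\mathbf G_r$ of $\GL_n$, by \cite[II.3.15]{Jantzen}. Let $\mathbf P$ be the stabilizer of the line $\FF v_n$, and let $\mathbf U$ be the group of matrices $\rho(\xi)$. Multiplication $\mathbf P_r\times\mathbf U_r\to\mathbf G_r$ is an isomorphism of schemes, and $\mathbf U_r$ is defined by the equations $\xi_i^q=0$. Since $\mathbf P$ preserves $M^{\ge j}$, the $\mathbf G_r$-submodule generated by $M_j(q)$ lies in $M^{\ge j}\ne M$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Socle}]
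The group $G$ is a reflection group of level $q$ with maximal transvection root spaces, and $\deg\Delta=h$. The derivations $F_0,\dots,F_{n-1}$ are basic, so $A=(x_i^{q^{j-1}})$ is the Moore matrix. By Theorem~\ref{Covariants} and Proposition~\ref{Simple}, the elements
\[
\Delta^{-\lfloor\lambda_n/e\rfloor}A\phi,\qquad\phi\text{ in a weight basis of }L(\lambda),
\]
form an $R$-basis of $(S\ot L(\lambda))^G$. If $\phi$ has weight $(\alpha_1,\dots,\alpha_n)$, then $\deg A\phi=\sum_i\alpha_iq^{i-1}$. Finally, $R$ is the polynomial ring on $\Delta$ and the Dickson invariants of degrees $q^n-q^i$ for $1\le i<n$; see \cite[Section 9]{HS}.
\end{proof}

By Steinberg's restriction theorem \cite{Steinberg}, the modules $L(\lambda)$ above restrict to simple $\FF G$-modules, and every simple $\FF G$-module is obtained in this way. Since $(S\ot L)^G=\Hom_G(L^*,S)$, the displayed basis lists all occurrences of simple submodules in $S$.

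\begin{remark}
Every group with maximal transvection root spaces has level $p$. So $(S\ot L(\lambda))^G$ is free, with a basis of the same shape, for every balanced reflection group $G$ and every $\lambda$ with $0\le\lambda_i-\lambda_{i+1}<p$.
\end{remark}

\end{document}
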